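\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{$\tmf$-based Mahowald invariants via products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short calculation of the $\tmf$-based approximations $M_{\tmf}(M_{bo}(2^i))$ to the $2$-primary homotopy $\beta$-family, which were introduced by Quigley. The discriminant defines a class in $\tmf^{tC_2}$. Products of its powers supply candidates for the invariants, and one nonvanishing statement in degree $170$ shows that the candidates are correct. We recover twenty-two of the thirty-two entries in Quigley's table. We show that the other ten are false, and we replace them.
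\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Homotopy Greek letter elements}

The Mahowald invariant assigns to a nonzero stable homotopy class a nonzero coset in a higher stem, and it tends to raise chromatic height. For this reason Mahowald and Ravenel \cite{MR93} proposed $M(p^i)$, $M(M(p^i))$, \dots\ as substitutes for the Greek letter families. They found $M(2^i)$ from an approximation based on connective real $K$-theory. If $\eta$, $\alpha$, $\beta$ generate $\pi_1bo$, $\pi_4bo$, $\pi_8bo$, their result is
\begin{equation}\label{Eqn:bo}
\beta^k\in M_{bo}(2^{4k}),\quad \beta^k\eta\in M_{bo}(2^{4k+1}),\quad \beta^k\eta^2\in M_{bo}(2^{4k+2}),\quad \beta^k\alpha\in M_{bo}(2^{4k+3}).
\end{equation}
Behrens \cite{Beh07} calculated the first few members of the next family $M(M(2^i))$. Quigley \cite{Qui} then studied an approximation to the whole family based on $\tmf$. That approximation is our subject.

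\subsection{The $\tmf$-based Mahowald invariant}

Put $T=\tmf^{tC_2}\simeq\lim_n \tmf\wedge\Sigma P^\infty_{-n}$ \cite[Thm.~16.1]{GM95}. Given a nonzero $y\in\pi_tT$, let $s$ be the largest integer for which $y$ has nonzero image in $\pi_t(\tmf\wedge\Sigma P_{s-1}^\infty)$. This image comes from the bottom cell $S^s$, and $M_{\tmf}(y)\subset\pi_{t-s}\tmf$ is the set of its preimages. We say that $y$ is \emph{detected on the cell $s$}, and we write the elements of $M_{\tmf}(y)$ as $c[s]$.

Bailey and Ricka \cite[Thm.~1.1]{BR19} proved that there is an equivalence of spectra
\begin{equation}\label{Eqn:Split}
T\simeq\prod_{i\in\Z}\Sigma^{8i}bo .
\end{equation}
By a \emph{splitting} we mean the inclusion $f\colon bo\to T$ of the factor $i=0$ under any such equivalence. The expression $M_{\tmf}(M_{bo}(2^i))$ has a meaning only after the classes \eqref{Eqn:bo} have been lifted to $\pi_*T$. No particular lifts are named in \cite{Qui}, and for the classes of infinite order the choice matters (Remark \ref{Rem:Choice}). We use explicit lifts, which agree modulo $2$ and up to units with those given by every splitting.

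\subsection{Statement of main result}

Elements of $\pi_*\tmf$ are named as in \cite{BR21}, where a subscript $k$ stands informally for a factor $\Delta^k$. Thus $\eta_1$ and $\eta_4$ are the classes $\eta\Delta$ and $\eta\Delta^4$ of \cite{DFHH14}, and $D_7$ has modular form $8\Delta^7$. We write $B_k$ for any class which has modular form $c_4\Delta^k$ and satisfies $\nu B_k=0$. Such classes exist, and the last condition is automatic unless $k\equiv1,5 \bmod 8$; see Section \ref{Sec:tmf}.

In Section \ref{Sec:Disc} we construct classes $a\in\pi_4T$ and $b\in\pi_8T$. For $y=\beta^k$, $\beta^k\eta$, $\beta^k\eta^2$, $\beta^k\alpha$ we put $\tilde y=b^k$, $b^k\eta$, $b^k\eta^2$, $b^ka$, respectively.

\begin{thm}\label{Thm:Main}
Let $y\in M_{bo}(2^i)$ be one of the classes \eqref{Eqn:bo}.
\begin{enumerate}
\item For every splitting $f$ there is a unit $u\in\pi_0T$ with $f(y)\equiv u\tilde y \bmod 2$.
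\item For $0\le i\le31$, the coset $M_{\tmf}(\tilde y)$ contains the entry of the following table. Replacing $y$ by $\beta^8y$ multiplies the entry by $\Delta^8$ and lowers its cell by $128$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|l|l|}
\hline
k& i=4k & i=4k+1 & i=4k+2 & i=4k+3\\
 & y=\beta^k & y=\beta^k\eta & y=\beta^k\eta^2 & y=\beta^k\alpha\\
\hline
0&1[0]&\nu[-2]&\nu^2[-4]&B_0[-4]\\
1&\kb[-12]&\eta_1[-16]&\epsilon\kb[-18]&B_1[-20]^*\\
2&\eta_1\kb[-29]&\eta_1^2[-33]&\eta^2\nu_2[-35]&B_2[-36]\\
3&\eta_1\kb^2[-41]&\eta_1^2\kb[-45]&\eta_1^3[-49]&B_3[-52]\\
4&\eta_1^2\kb^2[-58]&\eta_4[-64]^*&\eta_1^4[-66]^*&B_4[-68]\\
5&\nu\kappa_4[-73]^*&\eta_4\kb[-76]^*&\eta_1\eta_4[-80]^*&B_5[-84]^*\\
6&\nu_5\kappa[-89]^*&\eta_1\eta_4\kb[-93]&4\nu_6[-97]&B_6[-100]\\
7&\nu_6\kappa[-105]&\nu\nu_6\kappa[-107]^*&D_7[-110]^*&B_7[-116]\\
\hline
\end{array}
\]
\item No class congruent to $\tilde y$ modulo $2$ is detected on a lower cell than $\tilde y$.
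\end{enumerate}
\end{thm}

Units of $\pi_0T$ do not change Mahowald invariants. When $y$ has order two, the table therefore gives $M_{\tmf}(f(y))$ for every splitting $f$. When $y$ has infinite order, it gives the invariant of a lift which is detected as low as possible. We do not assert that $y\mapsto\tilde y$ is induced by a map of spectra.

The twenty-two unstarred entries and the periodicity rule are those of the main theorem of \cite{Qui}. The ten starred entries are different, and that theorem cannot be proved as it is printed.

\begin{cor}\label{Cor:Diff}
For $i=7,17,18,20,21,22,23,24,29,30$, the value of $M_{\tmf}(M_{bo}(2^i))$ stated in \cite{Qui} is false, both for our lifts and for every splitting.
\end{cor}

Three of these errors can be seen quickly; see Remark \ref{Rem:Checks}.

\subsection{Techniques: products and a pairing}

The argument of \cite{Qui} runs the Atiyah--Hirzebruch spectral sequence of $T$ to its $E_8$-page. It then starts from the Ext calculations of Davis and Mahowald \cite{DM82}, and treats the classes one at a time with Behrens' filtered Mahowald invariants and the Adams differentials of $\tmf$. We need none of this. We use instead that $T$ is a ring.

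The discriminant $\Delta$ is not a class in $\pi_{24}\tmf$, but it is a class in $\pi_{24}T$. Up to an invertible Euler class it is our lift $b$. Most entries of the table are products of the leading terms of
\[
\eta,\qquad \Delta,\qquad \Delta^2,\qquad \eta\Delta,\qquad \eta\Delta^2,\qquad \eta\Delta^4 .
\]
The remaining task is to show that these products are not boundaries. We do so directly for just one class, $\eta^2\Delta^7$, using that $\pi_*\tmf$ has no $c_4$-torsion in the stems $165$ through $191$. Every $\eta^j\Delta^k$ with $j\le2$ and $k\le7$ divides this class, and a divisor detected too low would force $\eta^2\Delta^7$ to be detected too low. This settles fifteen of the twenty-four cases at once and leaves at most two cells to inspect in each of the others. The classes $b^ka$ are treated uniformly in $k$.

The multiplicativity that we use is the familiar Cartan formula for Mahowald invariants, in the equivariant form of Bruner and Greenlees \cite{BG95,Bru98}. Bounding Mahowald invariants with the $2$-series of a formal group goes back to \cite{MR93,Sad92}. The pairing of $k$ with $7-k$ was suggested by the self-duality of $\pi_*\tmf$ \cite{BR21,BGR22}, although no duality theorem enters the proof.

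\subsection{Outline}

Section \ref{Sec:AHSS} sets up leading terms and lists the facts about $\pi_*\tmf$ which we quote. Section \ref{Sec:Disc} constructs the lifts. Section \ref{Sec:MI} proves Theorem \ref{Thm:Main} and Corollary \ref{Cor:Diff}.

\subsection{Conventions}

All spectra are $2$-complete, and $C_2$ acts trivially on them. We abbreviate $\pi_n\tmf$ to $\pi_n$. References to \cite{Qui} are to the arXiv text.

\section{The Atiyah--Hirzebruch spectral sequence for $\tmf^{tC_2}$}\label{Sec:AHSS}

\subsection{Leading terms}

Let $R$ be a commutative ring spectrum and $\sigma$ the sign representation. Put
\[
T_s(R)=(S^{s\sigma}\wedge R)^{hC_2}=F(P_{-s}^\infty,R).
\]
These spectra form a multiplicative increasing filtration of $R^{tC_2}$, with
\[
T_s(R)/T_{s-1}(R)\simeq\Sigma^sR,\qquad R^{tC_2}/T_{s-1}(R)\simeq R\wedge\Sigma P^\infty_{s-1}.
\]
Let $F_s\subset\pi_*R^{tC_2}$ be the image of $\pi_*T_s(R)$. We write $T_s$ for $T_s(\tmf)$.

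\begin{defin}
For $y\in\pi_tR^{tC_2}$ and $c\in\pi_{t-s}R$, we write $y\sim c[s]$ if some element of $\pi_tT_s(R)$ maps to both $y$ and $c$. We then call $c[s]$ a \emph{leading term} of $y$. It is allowed to be zero.
\end{defin}

This relation is additive and natural in $R$. The following rules are immediate.
\begin{itemize}
\item If $y\sim c[s]$ and $y'\sim c'[s']$, then $yy'\sim cc'[s+s']$. For $c\in\pi_*R$ we have $c\sim c[0]$.
\item $y\in F_{s-1}$ if and only if $y\sim0[s]$.
\item $c[s]\in M_R(y)$ if and only if $y\sim c[s]$ and $y\notin F_{s-1}$.
\item Leading terms are permanent cycles in the spectral sequence of the filtration, and $0\sim c[s]$ if and only if $c[s]$ is a boundary.
\end{itemize}
The attaching maps in stunted projective spaces give the standard differentials
\[
\begin{array}{ll}
d_1(c[s])=2c[s-1] & (s \text{ odd}),\\
d_2(c[s])=\eta c[s-2] & (s\equiv1,2\bmod4),\\
d_3(c[s])\in\langle c,\eta,2\rangle[s-3] & (s\equiv1\bmod 4),\\
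d_4(c[s])=\nu c[s-4] & (s\equiv4\bmod8).
\end{array}
\]
We use no others. By the first of them, twice a leading term is a boundary, so signs and odd multiples of leading terms can be ignored. The classical invariants $\eta\in M(2)$ and $\nu\in M(\eta)$ \cite{MR93} give
\begin{equation}\label{Eqn:Hopf}
2\sim\eta[-1],\qquad \eta\sim\nu[-2].
\end{equation}

The bundle $8\sigma$ over $BC_2$ is a string bundle, so it has a $\tmf$-Thom class \cite{AHR}. This is a unit $x\in\pi_{-8}T$ with
\[
x\sim1[-8],\qquad x^{-1}\sim1[8].
\]
Multiplication by $x$ thus shifts Mahowald invariants by eight cells. Since $T/T_0$ is $0$-connected, we have $\pi_0T\subset F_0$. A unit of $\pi_0T$ therefore preserves each $F_s$ and multiplies leading terms by an odd number, so it does not change Mahowald invariants.

\subsection{The homotopy groups of $\tmf$}\label{Sec:tmf}

Let $K=KO[[q]]$, and let $\tmf\to K$ be the ring map given by the Tate curve \cite{HL16}. Let $\Gamma_*\subset\pi_*$ be its kernel. The following facts are part of the calculation of $\pi_*\tmf$; see \cite[Ch.~9]{BR21}, and also \cite{Bau08} and \cite[Ch.~13]{DFHH14}.

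\begin{enumerate}
\item[(H1)] The image of $\pi_*$ in $\pi_*K$ has a basis, over $\Z_2$ or $\F_2$ according to the degree, consisting of
\[
c_4^i\Delta^k,\quad \eta c_4^i\Delta^k,\quad \eta^2c_4^i\Delta^k,\quad 2c_6c_4^{i-1}\Delta^k\qquad(i\ge1,\ k\ge0),
\]
the classes $\frac{8}{\gcd(8,k)}\Delta^k$, the classes $\eta\Delta^k$ with $k\equiv0,1,4 \bmod 8$, and the classes $\eta^2\Delta^k$ with $k\equiv0,1,2,4,5\bmod 8$. The classes $\eta_1$ and $\eta_4$ have order two and map to $\eta\Delta$ and $\eta\Delta^4$.

\item[(H2)] The ideal $\Gamma_*$ is the $B$-power torsion, where $B=B_0$. Each $\Gamma_n$ is finite, and $\Delta^8\colon\Gamma_n\to\Gamma_{n+192}$ is an isomorphism for $n\ge 0$. The group $\Gamma_n$ vanishes for $165\le n\le191$ and for
\begin{align*}
n={}&11,\ 23,\ 29,\ 30,\ 43,\ 44,\ 49,\ 50,\ 55,\ 67,\ 76,\ 77,\\
&83,\ 91,\ 92,\ 95,\ 101,\ 103,\ 107,\ 109,\ 114,\ 139,\ 158,\ 159.
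\end{align*}

\item[(H3)] We have $\Gamma_{110}=\Z/4\{\kappa_4\}$ and $\Gamma_{147}=\Z/8\{\nu_6\}$. The following groups $\Gamma_n$ have order two, with the indicated generator.
\[
\begin{array}{c|cccccccccccc}
n&9&28&41&42&45&53&66&111&113&137&138&161\\ \hline
\rule{0pt}{2.5ex}&\nu^3&\epsilon\kb&\eta\kb^2&\eta^2\kb^2&\eta_1\kb&\eta^2\nu_2&\eta\eta_1\kb^2&\eta\kappa_4&\nu\kappa_4&\nu_5\kappa&\nu\eta_1\kappa_4&\nu_6\kappa
\end{array}
\]
Moreover $\eta\kappa_4\kb\ne0$.

\item[(H4)] For $n=54$ and $n=102$ the group $\pi_n$ is cyclic, and $\nu$ times a generator does not lie in $2\pi_{n+3}+\eta\pi_{n+2}$. (The two products are $\nu^2\nu_2$ and $\nu^2\nu_4=\eta\epsilon_4+\eta_1\kb^4$.)

\item[(H5)] We have $\Gamma_{35}=\nu\Gamma_{32}$ and $\Gamma_{131}=\nu\Gamma_{128}$, and $\eta$ acts injectively on $\Gamma_{59}$ and $\Gamma_{155}$.

\item[(H6)] In the Adams--Novikov spectral sequence for $\tmf$ we have $8\kb=0$ and, up to a unit, $d_5(\Delta)=\nu\kb$.
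\end{enumerate}

As $q$-series, $c_4\equiv c_6\equiv1 \bmod 2$ and $\Delta=q+\cdots$. So (H1) has the following consequence:
\begin{equation}\label{Eqn:Pure}
\text{if $24\nmid n$ and $c\in\pi_n$ maps into $2\pi_nK$, then $c\in2\pi_n+\Gamma_n$.}
\end{equation}

Suppose that $c$ has modular form $c_4\Delta^k$, so that $\nu c\in\Gamma_{24k+11}$. This group vanishes for $k\equiv0,3,4,7 \bmod 8$. For $k\equiv2,6$ we get $\nu c=0$ from (H5) and $\eta\nu=0$. For $k\equiv1,5$, (H5) lets us correct $c$ by an element of $\Gamma_*$ so that $\nu c=0$. This proves the claims about $B_k$ made in the Introduction.

\subsection{Two consequences of the short differentials}

\begin{lem}\label{Lem:K}
If $0\sim c[s]$ in $\pi_{4m}K^{tC_2}$, then $c\in2\pi_*K$.
\end{lem}

\begin{proof}
Consider the $E_1$-page in total degree $4m+1$. The torsion-free groups lie on odd cells, where $d_1$ is injective. The other groups consist of multiples of $\eta$ and lie on cells $\equiv0,3\bmod4$, so they are hit by $d_2$. Hence $d_1$ is the only nonzero differential leaving this total degree.
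\end{proof}

\begin{lem}\label{Lem:Empty}
Let $t\equiv2\bmod8$ and $n=t-s$. Then $F_s\pi_tT=F_{s-1}\pi_tT$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma_n=0$ and $n\not\equiv0,2\bmod24$;
\item[(b)] $n\equiv170\bmod192$;
\item[(c)] $n\equiv54$ or $102\bmod192$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that every permanent cycle $c[s]$ with $c\in\pi_n$ is a boundary. In cases (a) and (b) we have $\Gamma_n=0$, so only $n\equiv0,1,2,4\bmod 8$ need be considered.

If $n\equiv0$, then $s\equiv2 \bmod 8$. The vanishing of $d_2(c[s])$ forces $\eta c=0$ in $\pi_*K$. Hence $c\in2\pi_n$ by \eqref{Eqn:Pure}, and $c[s]$ is a $d_1$-boundary. If $n\equiv1$, then $s\equiv1$, and $d_2$ is injective by (H1). If $n\equiv2$, then $s\equiv0$ and $\pi_n=\eta\pi_{n-1}$ by (H1), so $c[s]$ is a $d_2$-boundary.

If $n\equiv4$, then $s\equiv6$. Consider a basis element $2c_6c_4^{i-1}\Delta^k$, and put $e=B^{i-1}B_k$. Since $\eta^3e=4\nu e=0$, the class $\eta^2e[s+3]$ survives to $E_3$. Its $d_3$ lies in $\langle\eta^2e,\eta,2\rangle$, which maps to $\alpha e$ in $\pi_nK/2$ because $\alpha\in\langle\eta^2,\eta,2\rangle$. The given basis element has the same image there, so by \eqref{Eqn:Pure} it is a boundary.

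In case (c) we have $s\equiv4\bmod8$ and $\pi_{n+1}=0$. The boundaries of $d_1$, $d_2$, $d_3$ in $\pi_{n+3}[s-4]$ therefore lie in $2\pi_{n+3}+\eta\pi_{n+2}$. By (H4) the generator of $\pi_n[s]$ supports a nonzero $d_4$, and its even multiples are $d_1$-boundaries.
\end{proof}

\section{The discriminant as a class in $\tmf^{tC_2}$}\label{Sec:Disc}

\subsection{The ring $\pi_*T$}

By \eqref{Eqn:Split}, the groups $\pi_{4m}T$ are torsion-free and $2$-complete, and $\pi_tT=0$ for $t\equiv3,5,6,7\bmod8$. Also $\eta$ and $\eta^2$ map $\pi_{8m}T/2$ isomorphically onto $\pi_{8m+1}T$ and $\pi_{8m+2}T$.

\begin{lem}\label{Lem:Ring}
Let $f$ be any splitting.
\begin{enumerate}
\item $\pi_0T/2=\F_2[[Bx]]$, the element $f(1)$ is a unit, and $f(\beta^k)\equiv B^kf(1)\bmod2$.
\item $\pi_4T=\pi_0T\cdot f(\alpha)$, and $f(\beta^k\alpha)\equiv B^kf(\alpha)\bmod2$.
\item The ideal $\Gamma_*$ maps to zero in $\pi_*T$.
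\end{enumerate}
\end{lem}

\begin{proof}
Adams' element $\mu\in\pi_9S^0$ acts on $\pi_*bo$ as $\eta\beta$ \cite{Ada66}. Its image in $\pi_9$ differs from $\eta B$ by an element of $\Gamma_9=\{0,\nu^3\}$, and $\nu=0$ in $\pi_3T$. So $\mu$ acts on $\pi_*T$ as $\eta B$. Any equivalence \eqref{Eqn:Split} commutes with $\mu$ and $\eta$. It follows that $B$ acts on $\pi_{8*}T/2$ as $\beta$ does on each factor. In particular $Bx$ is not a zero divisor in $\pi_0T/2$, this ring is $Bx$-adically complete, and its quotient by $Bx$ is $\F_2\{f(1)\}$. This proves (1).

The operation $y\mapsto\langle\eta^2y,\eta,2\rangle$ is an isomorphism $\pi_{8m}/2\to\pi_{8m+4}/2$ for $bo$, and hence for $T$. It commutes with maps of spectra, in particular with $f$ and with multiplication by elements of $\pi_{8*}T$. So (2) follows from (1) and $2$-completeness.

Finally, $B$ acts injectively on $\pi_{8*+1}T$ and $\pi_{8*+2}T$, and all the other groups are torsion-free. Now (H2) gives (3).
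\end{proof}

\subsection{The classes $\Delta$ and $a$}

Fix a splitting $f$, and multiply it by a unit so that $f(1)=1$. The $5$-skeleton of $bo$ is $C\nu=S^0\cup_\nu e^4$. Since $T/T_4$ is $4$-connected, the restriction of $f$ to $C\nu$ lifts to $T_4$. We extend the lift to a $\tmf$-module map
\[
\phi\colon\tmf\wedge C\nu\to T_4 .
\]
We also write $\phi$ for the composite to $T$, and $\iota$ for the inclusion of the bottom cell of $C\nu$.

The composite $C\nu\to T_4/T_{-1}=\tmf\wedge\Sigma P_{-1}^3$ comes from a map $C\nu\to\Sigma P_{-1}^3$, because $S^0\to\tmf$ is $7$-connected. That map has degree one on the bottom cell. Since $Sq^4$ joins the bottom and top cells of both complexes, it has odd degree on the top cell. Consequently
\begin{equation}\label{Eqn:Top}
\phi(w)\sim c[4]\quad\text{whenever $w\in\tmf_*(C\nu)$ projects to $c$ on the top cell.}
\end{equation}

\begin{prop}\label{Prop:Delta}
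There is a class $\Delta\in\pi_{24}T$ such that $8\Delta$ is the image of a class in $\pi_{24}$ with modular form $8\Delta$. It satisfies
\[
\Delta\sim\kb[4],\qquad \eta\Delta\sim\eta_1[0],\qquad \eta\Delta^4\sim\eta_4[0],\qquad \Delta^8\sim\Delta^8[0].
\]
\end{prop}

\begin{proof}
By (H6) and Moss' convergence theorem \cite{Mos70}, the bracket $\langle\nu,\kb,8\rangle$ contains a class $d$ with modular form $8(\lambda\Delta+\lambda'c_4^3)$, where $\lambda,\lambda'\in\Z_2$ and $\lambda$ is odd. There are no crossing differentials, since $\Delta$ has filtration zero. Thus some $w\in\tmf_{24}(C\nu)$ projects to $\kb$ on the top cell and satisfies $8w=\pm\iota(d)$. Put $\Delta=\lambda^{-1}(\pm\phi(w)-\lambda'B^3)$. Then $8\Delta$ is as required, and $\Delta\sim\kb[4]$ by \eqref{Eqn:Top}.

Since $\pi_{4*}T$ is torsion-free, identities between modular forms hold in it. So $\Delta^8$ is the image of $\Delta^8\in\pi_{192}$, and $B_k=B\Delta^k$ in $\pi_*T$. For $k=1,4$ the class $B\eta_k-\eta B_k$ lies in $\Gamma_*$. Hence $B\eta_k=B\eta\Delta^k$ in $\pi_*T$, and we may cancel $B$.
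\end{proof}

\begin{prop}\label{Prop:a}
There is a generator $a$ of the $\pi_0T$-module $\pi_4T$ such that $a\Delta^k\sim B_k[-4]$ for all $k\ge0$ and all choices of $B_k$.
\end{prop}

\begin{proof}
Since $\nu B_k=0$, there is a class $w_k\in\tmf_{24k+12}(C\nu)$ which projects to $B_k$. Put $a=x\phi(w_0)$, using $B_0=B$. In both $K_*(C\nu)$ and $\tmf_*(C\nu)\otimes\mathbb Q$, the difference $w_k-\Delta^kw_0$ comes from the bottom cell. So it is given by a rational modular form whose $q$-expansion comes from $\pi_{24k+12}K$, that is, lies in $2\Z_2[[q]]$. By (H1) such a form comes from $\pi_{24k+12}$. After changing $w_k$ we may therefore assume that $w_k=\Delta^kw_0$ rationally. Then $x\phi(w_k)=a\Delta^k$, and \eqref{Eqn:Top} gives $a\Delta^k\sim B_k[-4]$.

Write $a=mf(\alpha)$ with $m\in\pi_0T$. We show that $m$ is a unit by passing to $K^{tC_2}$. The class $\alpha$ comes from a generator $h$ of $\pi_4C\nu$, which has degree $8$ on the top cell, up to a unit. Split $bo\wedge C\nu$ by means of the inclusion $C\nu\to bo$. Then $h=\iota(\alpha)+8e$, where $e$ has odd degree on the top cell. The $K$-linear extension of $\phi$ sends $e$ to a class with leading term $1[4]$, and $8\sim\alpha[-4]$ by \eqref{Eqn:bo}. So in $K^{tC_2}$ we have $f(\alpha)\sim(\alpha+\alpha)[0]$, and hence $f(\alpha)\in F_{-1}=F_{-4}$.

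If $m$ were not a unit, it would lie in the ideal $(2,Bx)\subset F_{-1}$. The image of $a$ in $K^{tC_2}$ would then lie in $F_{-5}$. This contradicts Lemma \ref{Lem:K}, because $a\sim c_4[-4]$ there.
\end{proof}

\begin{defin}
Put $b=\Delta x^2\in\pi_8T$.
\end{defin}

\subsection{Comparison with level three}

Let $E=\tmf_1(3)$. We use the following facts \cite{HL16,LN12,MR09}. The ring $E_*$ is $\Z_2[a_1,a_3]$, and it carries the formal group of the curve $Y^2+a_1XY+a_3Y=X^3$. The group $G=\{\pm1\}$ acts on $E$, by $(-1)^m$ on $E_{2m}$, and there is a ring map $\tmf\to E^{hG}$ under which
\[
c_4=a_1^4-24a_1a_3,\qquad \Delta=a_3^3(a_1^3-27a_3).
\]
In the homotopy fixed point spectral sequence, $\eta$ is detected by $a_1\in H^1(G;E_2)$.

The ring $\pi_*E^{hC_2}=E_*[[z]]/[2](z)$ is torsion-free, and $\pi_*E^{tC_2}$ is obtained from it by inverting $z$. Here
\[
[2](z)/z=2-a_1z-7a_3z^3+\cdots,
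\]
where the omitted terms are at least quadratic in $a_1z$ and $a_3z^3$. Hence
\[
\pi_*E^{tC_2}/2=\F_2[[a_3z^3]][z^{\pm1}],
\]
and in this ring $a_1z$ is a unit multiple of $a_3z^3$. Let $v$ be the $a_3z^3$-adic valuation on its homogeneous elements. Then
\begin{equation}\label{Eqn:Val}
v(z)=v(x)=0,\qquad v(a_1)=v(a_3)=1,\qquad v(c_4)=v(\Delta)=4 .
\end{equation}

\begin{prop}\label{Prop:Level}
Let $k\ge0$. The following statements hold in $\pi_*T$.
\begin{enumerate}
\item $b\equiv uB\bmod2$ for some unit $u\in\pi_0T$.
\item If $y\equiv a\Delta^k\bmod2$, then $y\notin F_{-5}$, and $y$ has no leading term $\gamma[-4]$ with $\gamma\in\Gamma_*$.
\item $\eta^2\Delta^k\notin F_{-16}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $Bx$ is a uniformizer of $\pi_0T/2$, and $v(bx)=v(Bx)=4$. So $bx$ is a uniformizer too.

(2) The filtration of $\pi_*E^{tC_2}$ is the $z$-adic one. Its associated graded ring is the domain $\F_2[a_1,a_3,z^{\pm1}]$, in which $2$ is represented by $a_1z$ and $a$ by $a_1^4z^2$. Write $y=a(\Delta^k+2y')$. The representative of $2y'$ is divisible by $a_1$, and that of $\Delta^k$ is not, so they cannot cancel. Thus the image of $\Delta^k+2y'$ in $\pi_*E^{tC_2}$ is not in $F_{-1}$, and the image of $y$ is not in $F_{-5}$. Since $\Gamma_*$ maps to zero in $E_*$, both claims follow.

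(3) The generator of $G$ sends the orientation $z$ to $-[-1](z)$. Indeed, this series is the unique strict isomorphism from the formal group law to its conjugate. On $BC_2$ we have $[-1](z)=z$. So the generator acts by $(-1)^m$ on $\pi_{2m}E^{hC_2}$ and on $\pi_{2m}E^{tC_2}$. For either spectrum $X$, the groups $H^0(G;\pi_{4m+2}X)$ and $H^1(G;\pi_{4m+3}X)$ vanish, and no differential hits the $2$-line. The homotopy fixed point spectral sequence therefore gives a natural homomorphism
\[
\pi_{4m+2}X^{hG}\to H^2(G;\pi_{4m+4}X)=\pi_{4m+4}X/2 .
\]

Suppose that $\eta^2\Delta^k\in F_{-16}$. Then $\eta^2\Delta^kx^{-2}$ comes from $T_0=\tmf^{hC_2}$, so $a_1^2\Delta^kx^{-2}$ comes from $\pi_{24k+20}E^{hC_2}/2$. A monomial $a_1^ia_3^jz^l$ of degree $24k+20$ with $l\ge0$ has $6(i+j)\ge24k+20$, and so it has valuation greater than $4k+3$. But $v(a_1^2\Delta^kx^{-2})=4k+2$ by \eqref{Eqn:Val}.
\end{proof}

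\section{$\tmf$-based Mahowald invariants}\label{Sec:MI}

Since $b^k=\Delta^kx^{2k}$, we may work with $\Delta^k$ in place of $b^k$. This raises all cells by $16k$. Propositions \ref{Prop:a} and \ref{Prop:Level}(2) have already dealt with $a\Delta^k$, so it remains to treat $\Delta^k$, $\eta\Delta^k$ and $\eta^2\Delta^k$.

\subsection{The pairing}

\begin{prop}\label{Prop:Pair}
Let $k\equiv7\bmod8$.
\begin{enumerate}
\item $\eta^2\Delta^k\notin F_1$.
\item Suppose that $yy'=\eta^2\Delta^k$ and that $y'\sim c'[s]$, where $c'$ has finite order. Then $y\notin F_{2-s}$.
\end{enumerate}
\end{prop}

\begin{proof}
In total degree $24k+2$, the cells $1,0,\dots,-15$ carry the stems $169,\dots,185$ modulo $192$. Lemma \ref{Lem:Empty} applies to all of them, so $F_1=F_{-16}$ in this degree. Now (1) follows from Proposition \ref{Prop:Level}(3).

For (2), suppose that $y\sim c[2-s]$. Then $\eta^2\Delta^k\sim cc'[2]$. The class $cc'$ has finite order and lies in $\pi_{24k}$, which is torsion-free because $\Gamma_{168}=0$. So $cc'=0$, which contradicts (1).
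\end{proof}

\subsection{Leading terms of the powers of $\Delta$}

\begin{lem}\label{Lem:Sieve}
Suppose that $\Delta^k\in F_s$, where $0<s<24$.
\begin{enumerate}
\item $\Delta^k\sim\gamma[s]$ for some $\gamma\in\Gamma_{24k-s}$.
\item If $s=8$, then $\Delta^k\in F_7$.
\item If $s=9$ and $\Delta^k\sim c[9]$, then $c\kb=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Delta^k\sim c[s]$. The spectrum $K^{tC_2}$ is rational, since it is a module over $KO^{tC_2}$ \cite{GM95}. So the image of $\Delta^k$ in $\pi_*K^{tC_2}$ comes from $\pi_*K$, and it lies in $F_0$. By Lemma \ref{Lem:K}, $c$ maps into $2\pi_*K$. If $s$ is odd, this says that $c\in\Gamma_*$. If $s$ is even, \eqref{Eqn:Pure} shows that $c$ differs from an element of $\Gamma_*$ by a $d_1$-boundary.

(2) For $\gamma\in\Gamma_*$, Lemma \ref{Lem:Ring}(3) gives $0=\gamma x^{-1}\sim\gamma[8]$.

(3) We have $x\Delta^k\sim c[1]$, which says that $c$ extends from the bottom cell over $P_{-1}^\infty$. The connecting map $P_0^\infty\to S^0$ of the cofiber sequence $S^{-1}\to P_{-1}^\infty\to P_0^\infty$ is the transfer. By the Kahn--Priddy theorem \cite{KP72}, it is surjective on homotopy groups in positive degrees. So $\kb\in\pi_{20}S^0$ is null on the bottom cell of $P_{-1}^\infty$.
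\end{proof}

\begin{prop}\label{Prop:Lead}
There are classes $\gamma_n\in\Gamma_n$ and $D\in\pi_{168}$ for which we have the following leading terms.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|l|}
\hline
k&\Delta^k&\eta\Delta^k&\eta^2\Delta^k\\
\hline
0&1[0]&\nu[-2]&\nu^2[-4]\\
1&\kb[4]&\eta_1[0]&\nu\eta_1[-2]\\
2&\eta_1\kb[3]&\eta_1^2[-1]&\nu\eta_1^2[-3]\\
3&\eta_1\kb^2[7]&\eta_1^2\kb[3]&\eta_1^3[-1]\\
4&\eta_1^2\kb^2[6]&\eta_4[0]&\eta_1^4[-2]\\
5&\gamma_{113}[7]&\eta_4\kb[4]&\eta_1\eta_4[0]\\
6&\gamma_{137}[7]&\eta_1\eta_4\kb[3]&\eta_1^2\eta_4[-1]\\
7&\gamma_{161}[7]&\nu\gamma_{161}[5]&D[2]\\
\hline
\end{array}
\]
Replacing $k$ by $k+8$ multiplies each entry by $\Delta^8$ and does not change its cell.
\end{prop}

\begin{proof}
The last sentence follows from $\Delta^8\sim\Delta^8[0]$. The entries for $\eta$, $\Delta$, $\eta\Delta$ and $\eta\Delta^4$ come from \eqref{Eqn:Hopf} and Proposition \ref{Prop:Delta}. Their products give the entries for $\eta^2$, $\eta\cdot\eta\Delta$, $\Delta\cdot\eta\Delta^4$ and $\eta\Delta\cdot\eta\Delta^4$.

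\emph{The class $\Delta^2$.} It lies in $F_8$, and hence in $F_7$. By \eqref{Eqn:Hopf},
\[
0=2\kb^2x^{-1}\sim\eta\kb^2[7],\qquad 0=4\kb^2x^{-1}\sim\eta^2\kb^2[6].
\]
So $\Gamma_{41}[7]$ and $\Gamma_{42}[6]$ consist of boundaries, while $\Gamma_{43}=\Gamma_{44}=0$. Repeated use of Lemma \ref{Lem:Sieve}(1) gives $\Delta^2\sim\gamma[3]$ with $\gamma\in\Gamma_{45}$. Pairing with $\eta^2\Delta^5\sim\eta_1\eta_4[0]$ shows that $\Delta^2\notin F_2$. So $\gamma=\eta_1\kb$.

\emph{The class $\eta\Delta^2$.} It has leading term $\nu\eta_1\kb[1]$, which is zero because $\pi_{23}=0$. By (H1) and (H2),
\[
\pi_{49}=\eta\pi_{48},\qquad \pi_{50}=\F_2\{\eta_1^2\}\oplus\eta\pi_{49},
\]
and the multiples of $\eta$ on the cells $0$ and $-1$ are $d_2$-boundaries. So $\eta\Delta^2\sim\eta_1^2[-1]$ or $\eta\Delta^2\in F_{-2}$. Pairing with $\eta\Delta^5\sim\eta_4\kb[4]$ excludes the second case.

\emph{Further products.} Multiplying $\Delta^2$ by $\Delta$, $\Delta^2$, $\eta\Delta$, $\eta\Delta^4$ gives the entries for $\Delta^3$, $\Delta^4$, $\eta\Delta^3$, $\eta\Delta^6$. Multiplying $\eta\Delta^2$ by $\eta$, $\eta\Delta$, $\eta\Delta^2$, $\eta\Delta^4$ gives the entries for $\eta^2\Delta^2$, $\eta^2\Delta^3$, $\eta^2\Delta^4$, $\eta^2\Delta^6$.

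\emph{The classes $\Delta^5$, $\Delta^6$, $\Delta^7$.} By Lemma \ref{Lem:Sieve}, it suffices to show that they lie in $F_8$.
\begin{itemize}
\item We have $\Delta^5\sim\eta_1^2\kb^3[10]$. This coefficient has order at most two in $\pi_{110}=\Z/4$, so it is a $d_1$-boundary and $\Delta^5\in F_9$. Since $\kb$ acts injectively on $\pi_{111}$, Lemma \ref{Lem:Sieve}(3) gives $\Delta^5\in F_8$.
\item We have $\Delta^6\sim\eta_1^3\kb^3[9]$, and $\eta_1^3\kb\in\pi_{95}=0$.
\item We have $\Delta^7=\Delta^2\Delta^5\in F_{10}$, and $\pi_{158}=\pi_{159}=0$.
\end{itemize}
Finally, $\eta\Delta^7\sim\nu\gamma_{161}[5]$. Hence $\eta^2\Delta^7\in F_3$, and $F_3=F_2$ in this degree because $\pi_{167}=0$.
\end{proof}

\subsection{The leading terms are not boundaries}

\begin{prop}\label{Prop:Sharp}
Let $k\ge0$ and $0\le j\le2$, and let $s$ be the cell assigned to $\eta^j\Delta^k$ in Proposition \ref{Prop:Lead}. If $y\equiv\eta^j\Delta^k\bmod2$, then $y\notin F_{s-1}$.
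\end{prop}

\begin{proof}
Throughout the proof we read $k$ modulo $8$ and stems modulo $192$. If $j>0$, then $y=\eta^j\Delta^k$. The case of $\eta^2\Delta^7$ is Proposition \ref{Prop:Pair}(1).

Except for $1$ and $D$, all entries of Proposition \ref{Prop:Lead} have finite order. Suppose that $\eta^j\Delta^k$ is neither $1$ nor $\eta^2\Delta^7$, and let $s'$ be the cell of its \emph{partner} $\eta^{2-j}\Delta^{7-k}$. The product of $y$ with the partner is $\eta^2\Delta^7$, so Proposition \ref{Prop:Pair}(2) gives
\begin{equation}\label{Eqn:Partner}
y\notin F_{2-s'} .
\end{equation}
This is the assertion whenever $s+s'=3$. The table shows that $s+s'=3$ for all eight classes $\eta\Delta^k$, and for the pairs
\[
(\Delta,\ \eta^2\Delta^6),\qquad(\Delta^2,\ \eta^2\Delta^5),\qquad(\Delta^7,\ \eta^2).
\]
Nine classes remain.

\emph{The classes $\eta^2\Delta^k$ with $k=1,2,3,4$.} Here $F_{s-1}=F_{2-s'}$ by Lemma \ref{Lem:Empty}, since the cells in between carry the following stems.
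\[
\begin{array}{c|cccc}
k&1&2&3&4\\ \hline
\text{cells}&-3,-4&-4&-2,-3&-3,-4\\
\text{stems}&29,\ 30&54&76,\ 77&101,\ 102
\end{array}
\]

\emph{The classes $\Delta^k$ with $k=3,5,6$.} Suppose that $y\in F_6$. By (H1) we have $\pi_{24k-6}=\Gamma_{24k-6}+\eta^2\pi_{24k-8}$. Each element of this group, placed on the cell $6$, is a leading term of a class divisible by $2$. Indeed, $\Gamma_{114}=0$, and the other generators are accounted for by
\[
4cx^{-1}\sim\eta^2c[6],\qquad 2\Delta^3\sim\eta\eta_1\kb^2[6],\qquad 0=\eta^2\Delta\cdot\kappa_4x^{-1}\sim\nu\eta_1\kappa_4[6].
\]
So we can change $y$ modulo $2$ so that $y\in F_5$. For $k=5$ this contradicts \eqref{Eqn:Partner}. For $k=3,6$ we get $y\in F_4$, because $\pi_{67}=\pi_{139}=0$, and this contradicts \eqref{Eqn:Partner} as well.

\emph{The class $\Delta^4$.} Suppose that $y\in F_5$. Since $\pi_{91}=0$, we have $y\sim c[4]$ with $c\in\pi_{92}=B\pi_{84}$. Then $\eta_1c\in B\pi_{109}=0$, so $\eta\Delta^5=\eta\Delta\cdot y$ lies in $F_3$. We have already excluded this.

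\emph{The class $1$.} If $y\in F_{-1}$, then $\eta=\eta y$ lies in $F_{-3}$. We have excluded this too.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Part (1) follows from Lemma \ref{Lem:Ring}, Proposition \ref{Prop:Level}(1), and the fact that $a$ generates $\pi_4T$. Multiply Propositions \ref{Prop:a}, \ref{Prop:Level}(2), \ref{Prop:Lead} and \ref{Prop:Sharp} by $x^{2k}$. This gives part (3) and the periodicity rule, and it shows that the leading terms we have found are Mahowald invariants. In particular they are nonzero.

It remains to name them. By (H3), nonvanishing forces
\begin{gather*}
\nu\eta_1=\epsilon\kb,\qquad \nu\eta_1^2=\eta^2\nu_2,\qquad \eta_1^2\eta_4=4\nu_6,\\
\gamma_{113}=\nu\kappa_4,\qquad\gamma_{137}=\nu_5\kappa,\qquad\gamma_{161}=\nu_6\kappa .
\end{gather*}
Since $d_2(D[2])=0$, we have $\eta D=0$ in $\pi_*K$. By (H1), $D$ is then congruent to $0$ or $D_7$ modulo $2\pi_{168}$. As $D[2]$ is not a boundary, we may take $D=D_7$.
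\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Diff}]
For $i=17,18,21,22,29,30$ the class $y$ has order two, so its cell does not depend on the splitting. The cells stated in \cite{Qui} are $-66$, $-68$, $-81$, $-83$, $-105$, $-107$, and each differs from ours. For $i=20,24$ the stated cells $-76$ and $-90$ are lower than parts (1) and (3) of Theorem \ref{Thm:Main} allow. For $i=7,23$ the stated values are $\epsilon_1[-20]$ and $\epsilon_5[-84]$, written $q[-20]$ and $\Delta^4q[-84]$ in \cite{Qui}. These coefficients lie in $\Gamma_*$, which Proposition \ref{Prop:Level}(2) rules out.
\end{proof}

\begin{rem}\label{Rem:Checks}
Three of the values in \cite{Qui} can be refuted without the pairing. For $i=30$, the class $\nu\nu_6\kappa[-107]$ has total degree $57$, whereas $\beta^7\eta^2$ has degree $58$. For $i=18$, the class $\nu\nu_4[-68]$ supports the $d_4$ of Lemma \ref{Lem:Empty}(c). For $i=24$, the generator of $\Gamma_{138}[-90]$ is the product of the entry for $i=6$ with the boundary $\kappa_4[-72]$, so it is a boundary.
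\end{rem}

\begin{rem}\label{Rem:Choice}
For classes of infinite order, some choice of lift is unavoidable. The operation $(\psi^3-1)(\psi^3-9)$ lifts to a map $\theta\colon bo\to\Sigma^8bo$ \cite{Mil75}, which sends $\beta$ to $2^7\cdot45$ times a generator. Let $f_0$ and $f_1$ be the inclusions of the factors $bo$ and $\Sigma^8bo$ in \eqref{Eqn:Split}. Then $f_0+f_1\theta$ is another splitting, and its value on $\beta$ differs from $f_0(\beta)$ by a unit multiple of $2^7x^{-1}$. In $K^{tC_2}$ the class $2^7x^{-1}$ has leading term $\alpha\beta[-4]$ by \eqref{Eqn:bo}, so it is not in $F_{-5}$ by Lemma \ref{Lem:K}. The two splittings therefore cannot both send $\beta$ to a class detected by $\kb[-12]$.
\end{rem}

\end{document}
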